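\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}
\title{A polynomial critical window for Maker--Breaker games\\ on random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maker and Breaker alternately claim $m$ and $b$ vertices of the random $s$-uniform hypergraph with $n$ vertices and edge probability $p$. Can Maker occupy an edge? For $m\le\min\{b,s-2\}$, Larcher showed that the answer changes when $p$ has order $n^{1-s}$, and conjectured that the threshold is sharp. For $m=1$, $s\ge4$ and every $b$, we prove that the transition takes place while $p$ grows by a factor $1+n^{-c}$, and that just above it Maker wins even against a head start of $n^c$ vertices. In the whole of Larcher's range we prove that a factor $1+o(1)$ suffices. Convergence of the rescaled threshold remains open.
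\end{abstract}

\section{Introduction}
Fix positive integers $s,m,b$. Let $H(n,p)$ be the hypergraph on $[n]$ in which each $s$-set is an edge independently with probability $p$. In the \emph{$(m:b)$ Maker--Breaker game} on a hypergraph, Maker and Breaker take turns claiming $m$ and $b$ unclaimed vertices respectively, with Maker moving first. Maker wins if she claims all vertices of some edge, and otherwise Breaker wins. We say that a player \emph{wins on} a hypergraph if that player has a winning strategy.

Larcher \cite{L20} found the order of the threshold for Maker's win on $H(n,p)$. If $m>\min\{b,s-2\}$, it is the threshold for the appearance of a bounded subhypergraph, and it is coarse. The remaining case is different.

\begin{thmx}[{\cite[Theorem 1.2(iii)]{L20}}]\label{larcher}
If $m\le\min\{b,s-2\}$, there are $c_1,c_2>0$ such that, with probability tending to one, Breaker wins on $H(n,p)$ for $p\le c_1n^{1-s}$ and Maker wins for $p\ge c_2n^{1-s}$.
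\end{thmx}

He conjectured that $c_1$ and $c_2$ can be taken arbitrarily close to each other. This amounts to two assertions: that the transition is abrupt, and that its location, multiplied by $n^{s-1}$, has a limit. We prove the first assertion. We do not prove the second.

For $0<x<1$ and large $n$, let $p_n(x)$ be the value of $p$ at which Maker wins on $H(n,p)$ with probability $x$. Our main theorem gives a polynomial bound on the critical window of the $(1:b)$ game.

\begin{thm}\label{main}
Let $m=1$, $b\ge1$ and $s\ge4$. There is $c=c(s,b)>0$ such that for all large $n$,
\begin{equation}\label{eq:main}
\frac{p_n(1-n^{-c})}{p_n(n^{-c})}\le1+n^{-c}.
\end{equation}
Moreover, if $p\ge(1+n^{-c})p_n(n^{-c})$, then with probability at least $1-n^{-c}$ Maker wins on $H(n,p)$ even when Breaker may claim any $\lfloor n^c\rfloor$ vertices before the game begins.
\end{thm}

No bound better than a power of $n$ is possible. Indeed, for $p=\Theta(n^{1-s})$ the total variation distance between $H(n,p)$ and $H(n,(1+x)p)$ is $O(x\sqrt n)$. For general biases we obtain sharpness without a rate.

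\begin{thm}\label{general}
If $m\le\min\{b,s-2\}$, then $p_n(1-\epsilon)/p_n(\epsilon)\to1$ for every fixed $\epsilon\in(0,1/2)$.
\end{thm}

\subsection{Games on random boards}
Positional games on random graphs were introduced by Stojakovi\'c and Szab\'o \cite{SS05}; see \cite{HKSS14} for background. Sharp thresholds are known for games such as connectivity and Hamiltonicity \cite{SS05,HKSS09,BFHK12}. There the last obstruction to Maker's win is a vertex of small degree, so the threshold can be computed.

Less is known when the winning sets have bounded size and Maker wins for a global reason. For the game in which Maker builds a fixed graph from the edges of $G(n,p)$, the threshold is known up to a constant factor for a large class of graphs, by M\"uller and Stojakovi\'c \cite{MS14} and by Nenadov, Steger and Stojakovi\'c \cite{NSS16}. Kronenberg, Mond and Naor \cite{KMN19} proved analogous results for cliques and cycles when the players claim vertices, and asked about sharpness. The game on $H(n,p)$ is the basic model of this kind, since its winning sets are independent. To our knowledge, Theorem \ref{larcher} is the best earlier result on it for general $s,m,b$.

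\subsection{Boosting sets and scaling windows}
The usual route to a sharp threshold at an unknown location is due to Friedgut and Bourgain \cite{F99,F05}. If the threshold is coarse, some bounded configuration noticeably raises the probability of the event, and one shows that a few random edges do the same job. Hatami \cite{H12} proved that the probability can be raised almost to one. We need the following refinement of Xu, which finds the configuration inside the random set itself.

Let $X_p$ contain each element of a finite set independently with probability $p$, and let $\mathcal A$ be an increasing family. A set $B$ is \emph{$(1-\delta)$-boosting} if $\P(X_p\cup B\in\mathcal A)\ge1-\delta$.

\begin{thmx}[{\cite[Proposition 1.4]{X21}}]\label{xu}
For all $\epsilon,\delta,I>0$ there is $k_0$ with the following property. If $p\le1/2$ and $p\frac{\mathrm d}{\mathrm dp}\P(X_p\in\mathcal A)\le I$, then the probability that $X_p$ belongs to $\mathcal A$ and contains no $(1-\delta)$-boosting set of size at most $k_0$ is at most $\epsilon$.
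\end{thmx}

For random $k$-SAT, a polynomial bound on the window was recently announced by Carenini \cite{C26}, and the variance of the hitting time is now known to be linear \cite{O26}. These arguments concern static properties, in which each new constraint removes solutions. In a game, Maker must spend moves to profit from new edges, and Breaker may answer them anywhere on the board. Larcher \cite{L20} already noted that Friedgut's argument for hypergraph colouring does not carry over.

Our approach is to make one move do the work of several. When Maker claims a new vertex, its edges become winning sets of size $s-1$ at independent random places. For Theorem \ref{general}, one such move imitates a whole boosting set. For Theorem \ref{main}, which does not use Theorem \ref{xu}, one move undoes the damage caused by $b+1$ of Breaker's vertices.

\section{Proof Outline}
This section introduces the parameter that we track and states the estimates behind both theorems. The longer proofs are given in Sections \ref{sec:schemes}--\ref{sec:rest}. Unless stated otherwise, $p=\Theta(n^{1-s})$, and constants may depend on the implied constants in this relation.

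\subsection{Resilience of Maker's win}
We identify a hypergraph with its set of edges. We use freely the standard facts that isolated vertices do not affect the outcome and that owning extra vertices never harms a player \cite{HKSS14}. Let $\cF-D$ be obtained from $\cF$ by deleting all edges that meet $D$, and let $\cF/h:=\{f\setminus\{h\}:f\in\cF\}$. Define
\[
\Phi(\cF):=\min\{|D|:\text{Breaker wins on }\cF-D\}.
\]
Thus Maker wins on $\cF$ if and only if $\Phi(\cF)\ge1$. Clearly $\Phi(\cF-D)\ge\Phi(\cF)-|D|$, and adding a nonempty edge raises $\Phi$ by at most one. Write $\cF\preceq\cG$ if, after an injective relabelling of the vertices of $\cF$, every edge of $\cF$ contains an edge of $\cG$.

\begin{lemma}\label{game}
\emph{(i)} If $\cF\preceq\cG$, then $\Phi(\cF)\le\Phi(\cG)$.

\emph{(ii)} If $\Phi(\cF/h)>b$ for some vertex $h$, then Maker wins on $\cF$.

\emph{(iii)} If $m=1$ and an edge $f\in\cF$ has two vertices of degree one, then $\Phi(\cF\setminus\{f\})=\Phi(\cF)$.
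\end{lemma}
\begin{proof}
For (i), after the relabelling a winning strategy of Breaker on $\cG-D$ also wins on $\cF-D$. For (ii), Maker includes $h$ in her first move. If Breaker replies with $D$, she follows her winning strategy on $(\cF/h)-D$. For (iii), Breaker answers either of the two vertices with the other, and otherwise follows his strategy on $(\cF\setminus\{f\})-D$.
\end{proof}

These are the only properties of the game that we use, apart from Theorem \ref{larcher}.

\subsection{Adding new vertices}
It is more convenient to add vertices than to raise $p$. The next lemma converts one into the other.

\begin{lemma}\label{convert}
There are $\alpha,C>0$ such that for all large $n$, all $k\le\alpha n$ and all $\varphi$,
\[
\P\big(\Phi(H(n,(1+Ck/n)p))\ge\varphi\big)\ge\P\big(\Phi(H(n+k,p))\ge\varphi\big)-C/n .
\]
\end{lemma}

For a hypergraph $F$ with $v(F)$ vertices and $e(F)$ edges, put $\chi(F):=v(F)-(s-1)e(F)$. A \emph{tree} is a connected $s$-uniform hypergraph with $\chi=1$; a single vertex is a tree.

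\begin{lemma}\label{trees}
Let $T$ be a fixed tree with $v$ vertices, and let $n^{1-1/(4v)}\le k\le n$. With probability $1-O(n^{-1/2})$, the hypergraph $H(k,p)$ contains at least $n^{1-o(1)}(k/n)^v$ vertex-disjoint copies of $T$.
\end{lemma}

A \emph{link} on a set $V$ is a random family that contains each $(s-1)$-subset of $V$ independently with probability $p$. For a vertex $x\notin V$ of the random hypergraph, the sets $e\subset V$ for which $e\cup\{x\}$ is an $s$-edge form a link, \emph{the link of $x$ in $V$}. One link can imitate a union of several.

\begin{lemma}\label{fuse}
Fix $r,j\ge1$ and let $|V|=O(n)$. Let $\mathbf L$ be an $r$-tuple of independent links on $V$, and let $\mathbf L'$ be an $r$-tuple of independent families, each a union of at most $j$ independent links. There is a constant $C'$ such that for every increasing set $\cD$ of $r$-tuples and every integer $M\ge1$,
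\[
\P(\mathbf L\in\cD)\ge j^{-M}\big(\P(\mathbf L'\in\cD)-(C')^M/M!\big).
\]
\end{lemma}
\begin{proof}
We may assume that each union has exactly $j$ terms, so that it contains each set independently with a probability between $p$ and $jp$. A given tuple of total size at most $M$ is then at most $j^M$ times as likely for $\mathbf L'$ as for $\mathbf L$. The total size of $\mathbf L'$ is binomial with mean at most a constant $C'$, so it exceeds $M$ with probability at most $(C')^M/M!$.
\end{proof}

\subsection{Growth of the resilience}
Let $H_{t,u}$ be the union of $H(t,p)$ and $u$ independent links $L_1,\dots,L_u$ on $[t]$. The members of these links are called \emph{short edges}. They represent $u$ extra vertices that Maker already owns. We couple all the $H_{t,u}$ by restricting a single random hypergraph and a single sequence of links on $\mathbb N$. Then $\Phi_{t,u}:=\Phi(H_{t,u})$ is nondecreasing in $t$ and $u$. The main step is to show that, once positive, it cannot stay constant for long.

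\begin{proposition}\label{growth}
Let $m=1$, $s\ge4$ and $0<\theta\le1/(100(b+1))$. There is $\zeta>0$ such that the following hold for all large $n$ and all $n\le t\le2n$, with $K=\lfloor n^{1-\zeta}\rfloor$.

\emph{(i)} If $\varphi\ge1$, $1\le u\le n^{1/10}$ and $u'=u\lceil n^{3\theta}\rceil$, then $\P(\Phi_{t,u}=\Phi_{t+K,u'}=\varphi)\le n^{-\zeta}$.

\emph{(ii)} If $b+1\le\varphi\le n^\zeta$ and $1\le u\le n^\theta$, then $\P(\Phi_{t,u}=\Phi_{t+K,u}=\varphi)\le n^{-\zeta}$.
\end{proposition}

Here is the idea behind (ii). If $\Phi$ stays constant, then on a not too rare event some $b+1$ well-chosen new vertices raise it by $b+1$. We may have to inspect about $n$ candidates to find each of them. We replace each such vertex by a bounded tree, which needs only $n^{1-\gamma}$ candidates, together with some short edges, which need only $n^\theta$. The short edges for all $b+1$ replacements can then be found in the link of one new vertex. Maker claims that vertex, and Breaker's reply takes back only $b$ of the $b+1$ units gained. Part (i) starts this process by borrowing a few short edges, which are given back at the end.

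\section{Proof of Theorem \ref{main}}
Let $c>0$ be small, and set $p:=\max\{p_n(n^{-c}),c_1n^{1-s}/2\}$. By Theorem \ref{larcher}, $c_1/2\le n^{s-1}p\le c_2$, so the constants below do not depend on $c$. Let $\theta_2=1/(100(b+1))$, and let $\zeta_2$ be given by Proposition \ref{growth}. Let $\theta_1=\min\{\theta_2,\zeta_2\}/(20b)$, and let $\zeta_1$ correspond to $\theta_1$. Put $\beta=\min\{\zeta_1,\zeta_2\}/5$ and $c=\beta/4$.

We have $\P(\Phi_{n,1}\ge1)\ge n^{-c}$. Starting from $(t,u)=(n,1)$, apply Proposition \ref{growth}(i) with $\theta_1$ for $\varphi=1,\dots,b$ in turn. At each step, $\Phi\ge\varphi$ before the step implies $\Phi\ge\varphi+1$ after it, except on an event of probability at most $n^{-\zeta_1}$. At the end,
\[
u=\lceil n^{3\theta_1}\rceil^b\le n^{\min\{\theta_2,\zeta_2\}/5}.
\]
Now apply Proposition \ref{growth}(ii) with $\theta_2$ for $\varphi=b+1,\dots,\lfloor n^{\zeta_2/2}\rfloor$. We reach a value $t\le n+n^{1-2\beta}$ with
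\[
\P(\Phi_{t,u}>n^{\zeta_2/2})\ge n^{-c}-bn^{-\zeta_1}-n^{-\zeta_2/2}.
\]
The expected number of short edges is $O(u)$. Hence there are at most $n^{\zeta_2/2}/2$ of them with probability $1-O(n^{-3\zeta_2/10})$. Removing them and applying Lemma \ref{convert}, we obtain, for $p':=(1+n^{-\beta})p$,
\[
\P\big(\Phi(H(n,p'))\ge n^{2\beta}\big)\ge n^{-c}-n^{-\beta}.
\]
In particular, $F(q):=\E\,\Phi(H(n,q))$ satisfies $F(p')\ge n^\beta$.

Adding an edge changes $\Phi$ by $0$ or $1$, so the Efron--Stein inequality gives $\operatorname{Var}\Phi(H(n,q))\le qF'(q)$. By Chebyshev's inequality, for $q\ge p'$,
\[
\P\big(\Phi(H(n,q))\le n^\beta/2\big)\le4qF'(q)/F(q)^2 .
\]
The left side is nonincreasing in $q$. Divide by $q$ and integrate from $p'$ to $p'':=(1+n^{-\beta/2})p'$. This gives
\begin{equation}\label{eq:final}
\P\big(\Phi(H(n,p''))\le n^\beta/2\big)\le\frac{4}{F(p')\log(1+n^{-\beta/2})}\le8n^{-\beta/2}.
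\end{equation}
Since $p''\le(1+n^{-c})p$, Theorem \ref{larcher} rules out $p=c_1n^{1-s}/2$ for large $n$. Thus $p=p_n(n^{-c})$. Now \eqref{eq:final} gives the second assertion of the theorem, and \eqref{eq:main} follows from it.\qed

\section{Proof of Theorem \ref{general}}
Suppose that $p_n(1-\epsilon)\ge(1+3\sigma)p_n(\epsilon)$ along a sequence of $n$, for some $\sigma\in(0,1)$. By the mean value theorem there is $p\in[p_n(\epsilon),(1+\sigma)p_n(\epsilon)]$ at which the hypothesis of Theorem \ref{xu} holds with $I=2/\sigma$. By Theorem \ref{larcher}, $p=\Theta(n^{1-s})$. With $\alpha,C$ from Lemma \ref{convert}, set
\[
\kappa=\tfrac12\min\{1,\alpha,\sigma/C\},\qquad k=\lfloor\kappa n\rfloor,\qquad\delta=(\epsilon/8)(\kappa/3)^b .
\]
By Theorem \ref{xu}, with probability at least $\epsilon/2$ the hypergraph $H(n,p)$ contains a $(1-\delta)$-boosting set of bounded size. A fixed $s$-uniform hypergraph $F$ has $O(n^{\chi(F)})$ copies in expectation. Hence there is a bounded $(1-\delta)$-boosting set $B$ all of whose components have $\chi\in\{0,1\}$. It is nonempty, since $p<p_n(1-\epsilon)$. Pass to a subsequence on which its isomorphism type is fixed, and let $U$ be the union of its edges.

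We first make the effect of $B$ robust. Let $G=H(n+k,p)\cup B$ and $V=[n+k]\setminus U$. Deleting a uniformly random $k$-subset of $V$ from $G$ leaves a copy of $H(n,p)\cup B$. This subset contains any given $D\subset V$ with $|D|\le b$ with probability at least $(\kappa/3)^b$. Therefore
\begin{equation}\label{eq:robust}
\P\big(\text{Breaker wins on $G-D$ for some $D\subset V$ with $|D|\le b$}\big)\le\delta(3/\kappa)^b=\epsilon/8 .
\end{equation}

Let $W$ be the restriction of $H(n+k,p)$ to $V$. Let $\cD(W)$ be the increasing set of families $L$ of $(s-1)$-subsets of $V$ such that Maker wins on $(W\cup L\cup B)-D$ for every $D\subset V$ with $|D|\le b$. With probability $1-O(1/n)$, no edge of $H(n+k,p)$ has two vertices in $U$. In that case $G-D\preceq(W\cup L'\cup B)-D$ for all $D\subset V$, where $L'$ is the union of the links in $V$ of the vertices of $U$. By \eqref{eq:robust} and Markov's inequality, with probability at least $1-\epsilon/3$ we have $\P(L'\in\cD(W)\mid W)\ge1/2$. For such $W$, Lemma \ref{fuse} with a large constant $M$ shows that a single link lies in $\cD(W)$ with probability bounded away from zero.

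Each component of $B$ has an edge $f$ and a vertex $x\in f$ such that replacing $f$ by $(f\setminus\{x\})\cup\{h\}$, with $h$ a new vertex, produces a tree. If $\chi=1$, take for $x$ a vertex of degree one. If $\chi=0$, take the pair $(x,f)$ on the unique cycle of the vertex--edge incidence graph. Do this in all components of $b+1$ disjoint copies of $B$, always with the same $h$. We obtain a tree $T$ with root $h$. The hypergraph $T/h$ consists of $b+1$ vertex-disjoint parts $B_1,\dots,B_{b+1}$ with $B\preceq B_i$.

Now add $k$ further vertices. By Lemma \ref{trees}, with probability $1-o(1)$ they span at least $\sqrt n$ disjoint copies of $T$. The links in $V$ of the roots are independent of each other, of $W$, and of the edges among the new vertices. So with probability at least $1-\epsilon/3-o(1)$, some root $h$ has its link $L$ in $\cD(W)$. Any set $D$ of at most $b$ vertices misses one of the parts $B_i$ below this root, and hence
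\[
(W\cup L\cup B)-(D\cap V)\preceq\big(H(n+2k,p)/h\big)-D .
\]
By Lemma \ref{game}(i) and (ii), Maker wins on $H(n+2k,p)$. Lemma \ref{convert} now gives $p_n(1-\epsilon)\le(1+\sigma)p\le(1+\sigma)^2p_n(\epsilon)$, a contradiction.\qed

\section{Properties of schemes}\label{sec:schemes}
In this section and the next, $m=1$ and $s\ge4$. We let $n$ run along a sequence, and pass to subsequences whenever we use the pigeonhole principle on boundedly many cases.

Let $W$ be a copy of $H_{t,u}$ on a set $V$, where $n\le t\le2n$. Let $\varphi$ be an integer and let $\cB$ be a set of hypergraphs on $V$. All of these may depend on $n$. Fix a constant $\eta\in(0,1/10)$. The constants in $O(\eta)$ do not depend on $\eta$.

\subsection{Free sets}
We will need to turn a vertex of $W$ into a new vertex. This requires a tree-like neighbourhood, in the following sense.

\begin{defn}
Let $\cF$ have edges of sizes $s$ and $s-1$. A sequence of distinct edges $f_1,\dots,f_j$ \emph{grows from} a vertex set $A$ if each $f_i$ meets $A_{i-1}:=A\cup f_1\cup\dots\cup f_{i-1}$. The set $A$ is \emph{$\ell$-free} in $\cF$ if $|f_i\setminus A_{i-1}|=s-1$ for all $i$, for every such sequence with $j\le2(s+1)^\ell$.
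\end{defn}

This property passes to subsets of $A$ and to subhypergraphs of $\cF$.

\begin{lemma}\label{free}
Let $A$ be $\ell$-free in $\cF$ with $\ell\ge1$, and let $X\subset A$. The sets $f\setminus X$, for $f\in\cF$ meeting $X$, are pairwise disjoint $(s-1)$-sets that avoid $A$. Their union with $A\setminus X$ is $(\ell-1)$-free in $\cF-X$.
\end{lemma}
\begin{proof}
The first assertion follows by considering sequences of length at most two. Let $A'$ be the set in the second assertion, and let $f_1,\dots,f_j\in\cF-X$ grow from $A'$. At most $sj$ edges meet both $X$ and $\bigcup f_i$. Placing them in front of $f_1$ gives a sequence of length at most $(s+1)j$ that grows from $A$. Each $f_i$ brings the same new vertices in both sequences.
\end{proof}

\subsection{Gadgets and schemes}
A \emph{gadget} consists of the following finite data.
\begin{itemize}
\item A set of \emph{inner vertices}, disjoint from $V$, and a set of \emph{vertex slots}.
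\item A hypergraph on the inner vertices and vertex slots, called the \emph{skeleton}. Each vertex slot lies in exactly one of its edges.
\item A set of \emph{link slots}. Each is either \emph{attached} to an inner vertex or \emph{released}.
\end{itemize}
A \emph{filling} assigns a vertex of $V$ to each vertex slot, and a family of $(s-1)$-subsets of $V$ to each link slot. It produces a list of edges. The list contains the skeleton edges, with vertex slots replaced by their values. It also contains $e\cup\{v\}$ for each $e$ in a slot attached to $v$, and $e$ itself for each $e$ in a released slot.

A filling is \emph{$\ell$-successful} for $W$ if there are $W'\subset W$ and a sublist $\cG$ such that
\begin{itemize}
\item no vertex of $V$ occurs twice in $\cG$, where each vertex slot counts as an occurrence;
\item the vertices of $V$ that occur in $\cG$ form an $\ell$-free set in $W'$;
\item $\Phi(W'\cup\cG)\ge\varphi$.
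\end{itemize}
Success is preserved if we enlarge $W$ or the family in any link slot.

\begin{defn}
A \emph{scheme} is a gadget whose slots are partitioned into \emph{blocks}, each with an \emph{exponent} $a\ge0$. A block with exponent $a$ receives a \emph{pool} of $\lceil n^a\rceil$ random fillings of its slots. Vertex slots are filled uniformly and link slots by links, all independently of each other and of $W$. The scheme \emph{succeeds} at level $\ell$ if some choice of one member from each pool is $\ell$-successful for $W$. It is \emph{$\ell$-viable} if
\[
\P(W\in\cB\text{ and the scheme succeeds at level }\ell)=\Omega(n^{-\eta/2}).
\]
\end{defn}

The exponent of a block records how many candidates we inspect for that part of the gadget. The next lemma is a standard counting device, of the kind used in the study of spread families \cite{ALWZ21}.

\begin{lemma}\label{resample}
Let $\xi$ be a random variable that determines $W$. Let $\cD(\xi)$ be a set of fillings of a block, and let $g(\xi)$ be the probability that a random filling lies in it. Suppose that an event $S$ satisfies $\P(W\in\cB,S)=\Omega(n^{-\eta/2})$ and $\P(S\mid\xi)\le O(n^a)g(\xi)$. Then
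\[
\P\big(W\in\cB,\ g(\xi)\ge n^{-a-\eta}\big)=\Omega(n^{-\eta/2}).
\]
On this event, an independent pool with exponent $a+2\eta$ meets $\cD(\xi)$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
We have $\P(S,\ g(\xi)<n^{-a-\eta})=O(n^{-\eta})$. When $g(\xi)\ge n^{-a-\eta}$, the pool misses $\cD(\xi)$ with probability at most $\exp(-n^\eta)$.
\end{proof}

\subsection{Operations on schemes}
\begin{lemma}\label{operations}
Each of the following operations turns an $\ell$-viable scheme into a viable one, for a suitable choice of the new exponents. Opening requires $\ell\ge1$ and lowers the level by one. The other operations keep the level.
\begin{enumerate}
\item \emph{Release.} Declare an attached link slot released.
\item \emph{Delete.} Remove a skeleton edge and its vertex slots, provided that the edge has two inner vertices which lie in no other skeleton edge and have no slots attached.
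\item \emph{Merge.} Replace several blocks by their union. Its exponent is the sum of theirs plus $2\eta$.
\item \emph{Fuse.} In a block of link slots with exponent $a\le3/2$, replace the slots attached to each vertex by a single slot, and do the same with the released slots. The new exponent is $a+3\eta$.
\item \emph{Split.} Replace a block of $r$ slots with exponent $a$ by $r$ singleton blocks. Their exponents sum to at most $a+3r\eta$.
\item \emph{Branch.} Take a link slot attached to $v$ that forms a singleton block with exponent $a$, and let $0<\gamma<a$. Replace it by two link slots attached to $v$, and add a skeleton edge consisting of $v$ and $s-1$ new vertex slots. All new slots are singleton blocks, and their exponents sum to at most $a+O(\eta)$. The first link slot has exponent at most $\gamma+O(\eta)$, and the second at most $a-\gamma+O(\eta)$.
\item \emph{Open.} Take a vertex slot that forms a singleton block with exponent $a$. Replace it by a new inner vertex with one link slot attached, forming a singleton block with exponent $a+2\eta$.
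\end{enumerate}
\end{lemma}
\begin{proof}
Releasing and deleting preserve successful fillings, by parts (i) and (iii) of Lemma \ref{game}.

For the other operations, let $\xi$ consist of $W$ and the pools of the unaffected blocks. For operations 3--6, let $\cD=\cD(\xi)$ be the set of fillings of the affected slots that can be completed to a successful filling from those pools. By the union bound, Lemma \ref{resample} applies with $S$ the event of success and $a$ the sum of the affected exponents. This proves the claim for merging. For operations 4--6, we may now fix $\xi$ such that $\cD$ has probability at least $n^{-\bar a}$, where $\bar a:=a+\eta$.

\emph{Fusing.} Membership in $\cD$ depends only on the unions of the families being fused, and is increasing in them. Apply Lemma \ref{fuse} with $M=\lceil4\log n/\log\log n\rceil$. Then $(C')^M/M!\le n^{-3}$ and $j^{-M}=n^{-o(1)}$. So a random filling of the new block can be completed with probability at least $n^{-a-2\eta}$.

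\emph{Splitting.} Say that a subset of a product $\Omega_1\times\dots\times\Omega_r$ of probability spaces has \emph{profile} $(a_1,\dots,a_r)$ if, with probability at least $n^{-a_1}$, its section at a random point of $\Omega_1$ has profile $(a_2,\dots,a_r)$. For $r=1$ this means that it has probability at least $n^{-a_1}$. Independent pools with exponents $a_i+\eta$ then contain a point of the set with probability $1-o(1)$, as we see by choosing its coordinates in order.

A set of probability at least $n^{-\bar a}$ has a profile with sum at most $\bar a+2(r-1)\eta$, taken from a finite list that does not depend on $n$. To see this, discard the sections of probability less than $n^{-\bar a}/2$. Sort the others by the multiple $a'$ of $\eta$ for which their probability lies in $[n^{-a'},n^{-a'+\eta})$. One of these boundedly many classes contributes at least $n^{-\bar a-\eta}$, so the class has probability at least $n^{-(\bar a-a'+2\eta)}$ in $\Omega_1$. Now use induction on $r$. Finally, the pigeonhole principle lets us use the same profile for a constant proportion of the relevant $\xi$.

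\emph{Branching.} Here $\cD$ is an increasing set of families. Let $\cD^+$ be the set of triples $(L',e,L'')$ with $L'\cup\{e\}\cup L''\in\cD$. We give $L',L''$ the law of a link, and $e$ the uniform law on $(s-1)$-subsets of $V$. We claim that $\cD^+$ has a profile $(a_0,a_1,a_2)$, from a finite list, with
\begin{equation}\label{eq:profile}
a_0\le\gamma+4\eta,\qquad a_2\le\bar a-\gamma+\eta,\qquad a_0+a_1+a_2\le\bar a+4\eta .
\end{equation}
This suffices. Indeed, $s-1$ uniform vertices are distinct with probability $1-o(1)$, and then form a uniform $(s-1)$-set. We therefore get a viable scheme with three new blocks, and we split the middle one.

Put $y=n^{\gamma-\bar a}<1$. If $\cD$ has probability at least $y$, then $(0,0,\bar a-\gamma)$ is a profile. Suppose otherwise. Generate a link as $L=\{e_1,\dots,e_Z\}$, where the $e_i$ are independent uniform $(s-1)$-sets and $Z$ is an independent Poisson variable with mean $-\binom{t}{s-1}\log(1-p)=O(1)$. Define
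\[
M_j:=\mathbf 1_{\{Z\ge j\}}\,\P(L\in\cD\mid Z\ge j,\ e_1,\dots,e_j),\qquad\tau:=\min\{j:M_j\ge y\}\ge1 .
\]
If $L\in\cD$, then $M_Z=1$ because $\cD$ is increasing, and so $\tau\le Z$. Hence
\[
n^{-\bar a}\le\P(L\in\cD)=\sum_{j\ge1}\E\big[\mathbf 1_{\{\tau=j\}}M_j\big].
\]
The terms with $j>\log n$ sum to at most $\P(Z>\log n)=n^{-\omega(1)}$. So there are $j\le\log n$ and a multiple $a_2\le\bar a-\gamma+\eta$ of $\eta$ such that the event
\[
E:=\{\tau=j,\ n^{-a_2}\le M_j<n^{-a_2+\eta}\}
\]
has probability at least $n^{-\bar a+a_2-2\eta}$.

Let $Y$ be the conditional probability of $E$ given $\min\{Z,j-1\}$ and $e_1,\dots,e_{j-1}$. The conditional expectation of $M_j$ given these variables is at most $M_{j-1}$, and $M_{j-1}<y$ whenever $Y>0$. Markov's inequality gives $Y\le yn^{a_2}$. Sorting the values of $Y$ as above, we find a multiple $a_1$ of $\eta$, from a bounded range, with
\[
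\P(Y\ge n^{-a_1})\ge n^{-a_0},\qquad a_0:=\bar a-a_1-a_2+4\eta .
\]
Since $n^{-a_1}\le yn^{a_2}$, these numbers satisfy \eqref{eq:profile}.

They also form a profile of $\cD^+$. With probability at least $n^{-a_0}$, a link $L'$ contains a prefix $e_1,\dots,e_{j-1}$ with $Y\ge n^{-a_1}$. For such a prefix, a proportion at least $n^{-a_1}$ of the sets $e_j$ satisfy $\P(L\in\cD\mid Z\ge j,e_1,\dots,e_j)\ge n^{-a_2}$. Given $Z\ge j$, the variable $Z-j$ is stochastically dominated by $Z$, by the strong Markov property of a Poisson process. Thus an independent link $L''$ completes $\{e_1,\dots,e_j\}$ to a member of $\cD$ with probability at least $n^{-a_2}$.

\emph{Opening.} Let $\omega$ denote the other pools. Let $g(W,\omega)$ be the probability that a link placed in the new slot can be completed from $\omega$ to an $(\ell-1)$-successful filling for $W$. This is increasing in $W$. For $x\in V$, let $S_x$ be the event that the value $x$ in the old slot can be completed from $\omega$ to an $\ell$-successful filling. We claim that
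\begin{equation}\label{eq:open}
\P\big(S_x,\ g(W,\omega)<n^{-a-\eta}\big)\le n^{-a-\eta}.
\end{equation}
Let $W^x$ be $W$ without its $s$-edges through $x$, and let $L_x$ be the link of $x$ in $V\setminus\{x\}$. Then $L_x$ is independent of $(W^x,\omega)$ and can be coupled to lie inside a link on $V$.

Suppose that the event in \eqref{eq:open} occurs, with witnesses $W'$ and $\cG$. The skeleton edge containing the old slot must belong to $\cG$, since otherwise $g(W,\omega)=1$. Rename $x$ as the new inner vertex, and move the edges of $W'$ through $x$ into the list. The hypergraph $W'\cup\cG$ changes only by an isomorphism. By Lemma \ref{free} with $X=\{x\}$, we obtain an $(\ell-1)$-successful filling for $W^x$ with $L_x$ in the new slot. Given $(W^x,\omega)$, such a filling exists with probability at most $g(W^x,\omega)$. On our event, $g(W^x,\omega)\le g(W,\omega)<n^{-a-\eta}$. This proves \eqref{eq:open}.

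A union bound over the old pool now gives $\P(W\in\cB,\ g(W,\omega)\ge n^{-a-\eta})=\Omega(n^{-\eta/2})$. So a pool with exponent $a+2\eta$ suffices.
\end{proof}

\section{Proof of Proposition \ref{growth}}
We treat both parts together. In part (i) let $J=1$. In part (ii) let $J=b+1$ and $u'=u$. Define
\[
r_0=\lceil\log_2(4/\theta)\rceil,\qquad Q=Jsr_0,\qquad\rho=J+2Js(s+1)^{Q+1},\qquad\gamma=\theta/(4\rho).
\]
The number of operations used below will be bounded in terms of $s,b,\theta$. Choose $\eta>0$ small enough that all accumulated $O(\eta)$ errors are less than $\gamma/10$, and put $\zeta=\eta/(4(\rho+Q))$. Write $N=t+K$.

Suppose that, along some sequence of $n$ and of admissible parameters,
\begin{equation}\label{eq:plateau}
\P(\Phi_{t,u}=\Phi_{N,u'}=\varphi)>n^{-\zeta}.
\end{equation}
We may assume that $\log u/\log n$ converges to some $\nu\le1/10$. In part (ii), $\nu\le\theta$.

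\subsection{Finding a viable scheme}
Consider a connected hypergraph $F$ with edges of sizes $s$ and $s-1$, of which $j$ are short. Building it one edge at a time from a single vertex shows that $j\le1-\chi(F)$. Its expected number of copies in $H_{N,u}$ is $O(n^{\chi(F)}u^j)$. This is $O(n)$ if $\chi(F)=1$, in which case $F$ is a tree. It is $O(u)$ if $\chi(F)=0$, and $O(u^2/n)$ if $\chi(F)<0$. So, with probability $1-O(n^{-1/2})$, every subhypergraph of $H_{N,u}$ on at most $2\rho$ vertices has $\chi\ge0$.

Suppose that this holds and that $\Phi_{N,u'}=\varphi$. Choose $J$ vertices of a set attaining the minimum in the definition of $\Phi_{N,u'}$. They form a set $D_0$ with
\begin{equation}\label{eq:D0}
\Phi(H_{N,u'}-D_0)\le\varphi-J .
\end{equation}
Start with the edgeless hypergraph $\cR$ on $R=D_0$. While $R$ is not $(Q+1)$-free in $H_{N,u}\setminus\cR$, add a violating sequence of edges to $\cR$ and add their vertices to $R$. Each step lowers $\chi(\cR)$, which is initially $J$, and creates no new component. So there are at most $J$ steps. At the end $|R|\le\rho$, and $\cR$ has components $C_1,\dots,C_q$ with $q\le J$ and $\chi(C_i)\in\{0,1\}$.

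There are boundedly many isomorphism types for $\cR$. For a given type, let $\cE$ be the event that there exist $D_0$ and $\cR$ of that type with all the properties just listed. This event is invariant under permutations of $[N]$. By \eqref{eq:plateau}, we can fix a type for which $\P(\cE,\ \Phi_{t,u}\ge\varphi)=\Omega(n^{-\zeta})$. On $\cE$, choose one such $\cR$.

Independently, partition $[N]$ uniformly at random into sets $V,V_1,\dots,V_q,V_*$ with $|V|=t$ and $|V_i|=\lfloor K/(2J)\rfloor$. With probability $\Omega(n^{-\rho\zeta})$, each $C_i$ lies in $V_i$. Given this, $V$ is a uniform $t$-subset of $[N]\setminus R$, so $V\cup R$ can be coupled to contain a uniform $t$-subset of $[N]$. By the invariance of $\cE$, with probability $\Omega(n^{-(\rho+1)\zeta})$ the event $\cE$ holds, each $C_i$ lies in $V_i$, and the restriction of $H_{N,u}$ to $V\cup R$ has $\Phi\ge\varphi$.

Let $W$ be the restriction of $H_{N,u}$ to $V$, and let $\cF$ be the restriction of $H_{N,u'}$ to $V\cup V_*$. Consider the gadget with skeleton $C_1\cup\dots\cup C_q$, in which all vertices are inner and each has one link slot attached. By \eqref{eq:D0} and Lemma \ref{free} with $X=A=R$, the following two events occur together with probability $\Omega(n^{-\eta/2})$.
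\begin{itemize}
\item[$E_1$:] $\Phi(\cF)\le\varphi-J$.
\item[$E_2$:] There is a copy of each $C_i$ in the restriction of $H_{N,u}$ to $V_i$, such that the links in $V$ of the vertices of these copies form a $Q$-successful filling for $W$.
\end{itemize}
By symmetry, we may now regard the partition as fixed. Set
\[
\cB:=\{W:\P(E_1\mid W)\ge n^{-\eta}\}.
\]
Since $\P(E_1,W\notin\cB)\le n^{-\eta}$, we have $\P(W\in\cB,E_2)=\Omega(n^{-\eta/2})$.

Make the slots of each $C_i$ into a block, and replace the sets $V_i$ by pools one at a time. At step $i$, let $\xi$ consist of $W$, the pools already introduced, and, for $j>i$, the edges inside $V_j$ and the links in $V$ of its vertices. The links of the vertices of any potential copy of $C_i$ are independent of each other, of $\xi$, and of the presence of that copy. So Lemma \ref{resample} applies, with the expected number of copies as the factor $O(n^a)$. We obtain a $Q$-viable scheme in which the block of $C_i$ has exponent $1+2\eta$ if $\chi(C_i)=1$, and $\nu+3\eta$ if $\chi(C_i)=0$.

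\subsection{Lowering the exponents}
Suppose first that $\chi(C_i)=0$. Release all its slots. Any $e\ge1$ edges of $C_i$ cover at least $(s-1)e$ vertices and have total size at most $se$. Hence at least $(s-2)e\ge2e$ vertices are covered exactly once, and some edge contains two of them. We can therefore delete all edges of $C_i$, one after another.

Now suppose that $C_i$ is a tree. We transform it into a tree $T_i$ without vertex slots such that
\begin{equation}\label{eq:goal}
\begin{aligned}
&\text{the exponents of its attached slots sum to at most }1-\gamma+O(\eta),\\
&\text{the exponents of the slots released from it sum to at most }\theta .
\end{aligned}
\end{equation}
First split its block. The sum of the exponents is at most $1+O(\eta)$, and this will remain true throughout. If all exponents are less than $\gamma$, their sum is at most $\rho\gamma<1/2$ and we are done. Otherwise, call one slot with exponent at least $\gamma$ \emph{active}, and repeat the following step.

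Let $a\ge\gamma$ be the exponent of the active slot. If $a\le\theta$, release the slot and stop; then \eqref{eq:goal} holds. If $a>\theta$, branch at this slot with parameter $\gamma$. The new skeleton edge has $s-1\ge3$ vertex slots, so one of two cases occurs.
\begin{itemize}
\item \emph{Two of them have exponent less than $\gamma$.} Open these two and release the two resulting link slots. Delete the new skeleton edge, release the first link slot created by the branching, and stop. The released exponents sum to at most $3\gamma+O(\eta)\le\theta$. Among the attached slots, the exponent $a$ has been replaced by one that is at most $a-\gamma+O(\eta)$. So \eqref{eq:goal} holds.
\item \emph{Two of them have exponent at least $\gamma$.} The smaller of these two exponents is at most $a/2+O(\eta)$. Open all $s-1$ vertex slots, and let the link slot that comes from this smaller one be the new active slot. The skeleton is still a tree.
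\end{itemize}
The active exponent is halved, up to $O(\eta)$, at each repetition. So there are at most $r_0$ branchings for each component, and at most $Q$ openings in all. The scheme remains viable, at some level $\ell\ge0$.

Discard the inner vertices that were isolated by deletions. If there is no released slot, add one with exponent $0$. Merge and fuse the attached slots of each tree $T_i$. Then merge and fuse all released slots. The result is a viable scheme of the following form.
\begin{itemize}
\item The skeleton consists of at most $J$ trees $T_i$, each with at most $\rho+Q$ vertices. Each vertex has at most one link slot. The slots of $T_i$ form a block with exponent at most $1-\gamma/2$.
\item There is exactly one released slot. It forms a block with exponent $a_*\le J\max\{\theta,\nu\}+O(\eta)$.
\end{itemize}
In particular, $a_*\le\nu+2\theta$ in part (i), and $a_*\le2J\theta\le1/50$ in part (ii).

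\subsection{Realizing the scheme}
By viability, there is $W\in\cB$ for which the scheme succeeds with conditional probability at least $n^{-\eta}$. Condition on this $W$. We will run $\lceil n^{3\eta}\rceil$ independent trials of the scheme inside $\cF$.

Divide $V_*$ into $J+1$ parts of size $\Theta(K)$, and assign a different part to each $T_i$. By Lemma \ref{trees}, with probability $1-O(n^{-1/2})$ each of these parts contains $n^{1-\gamma/4}$ disjoint copies of its tree. The links in $V$ of their vertices are independent of each other and of the edges inside $V_*$. They supply the pools of the $T_i$ for all trials.

For the released slot in part (i), use the restrictions to $V$ of $L_{u+1},\dots,L_{u'}$. There are $n^{\nu+3\theta-o(1)}$ of these. In part (ii), use the links in $V$ of the vertices of an unassigned part of $V_*$. In both cases there are enough links to give each trial its own pool.

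By Chernoff's inequality, with probability $1-O(n^{-1/2})$ at least $n^\eta$ trials succeed. Since $\P(E_1\mid W)\ge n^{-\eta}$, there is an outcome in which this happens and also $\Phi(\cF)\le\varphi-J$.

In part (i), a successful trial gives a subhypergraph of $\cF$ with $\Phi\ge\varphi$. This is a contradiction.

In part (ii), each successful trial gives a vertex $h$ with $\Phi(\cF/h)\ge\varphi$, namely the vertex whose link fills the released slot. Different trials give different vertices. Choose $D$ with $|D|\le\varphi-b-1$ such that Breaker wins on $\cF-D$. Since $|D|\le n^\zeta<n^\eta$, one of these vertices $h$ lies outside $D$. Then
\[
\Phi\big((\cF-D)/h\big)=\Phi\big((\cF/h)-D\big)\ge\varphi-|D|\ge b+1 .
\]
By Lemma \ref{game}(ii), Maker wins on $\cF-D$. This contradiction completes the proof.\qed

\section{Proofs of Lemmas \ref{convert} and \ref{trees}}\label{sec:rest}
\begin{proof}[\bf Proof of Lemma \ref{convert}]
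For $k\le n$, the number of isolated vertices of $H(n+k,p)$ has mean at least $3\alpha n$, for some constant $\alpha\in(0,1)$. Its variance is $O(n)$, since the indicators of two different vertices have covariance $O(n^{s-2}p)=O(1/n)$. So there are at least $2\alpha n$ isolated vertices with probability $1-O(1/n)$.

Let $k\le\alpha n$ and condition on this event. Remove $k$ uniformly chosen isolated vertices, and relabel the remaining vertices by $[n]$ in increasing order. This does not change $\Phi$. Write $\iota(G)$ for the number of isolated vertices of a hypergraph $G$ on $[n]$. The probability of obtaining $G$ is proportional to $(p/(1-p))^{|G|}w(G)$, where
\[
w(G):=\mathbf 1_{\{\iota(G)+k\ge2\alpha n\}}\binom{\iota(G)+k}{k}^{-1}.
\]
The support of $w$ is closed under deleting edges, and $\iota\ge\alpha n$ on it. Adding an edge $e$ lowers $\iota$ by at most $s$, so
\[
w(G\cup\{e\})\le\Big(1+\frac{k}{\alpha n}\Big)^sw(G)\le(1+Ck/n)\,w(G).
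\]
Thus each edge has conditional probability at most $(1+Ck/n)p$ given all the others. Exposing the edges one at a time, we can couple the resulting hypergraph to lie inside $H(n,(1+Ck/n)p)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{trees}]
The case of a single vertex is trivial. Otherwise, let $X$ be the number of copies of $T$ in $H(k,p)$. Then $\E X=\Theta(k^vp^{e(T)})=\Theta(n(k/n)^v)$. Every nonempty subhypergraph of $T$ has $\chi\ge1$, and so has $\Omega(n(k/n)^v)=\Omega(n^{3/4})$ copies in expectation. Grouping pairs of copies by their intersection, we get $\operatorname{Var}X=O(n^{-3/4})(\E X)^2$. Hence $X\ge\E X/2$ with probability $1-O(n^{-3/4})$.

With probability $1-n^{-\omega(1)}$, all degrees are at most $\log n$. Then each copy of $T$ meets at most $(\log n)^{O(1)}$ others, and a greedy choice gives the required disjoint copies.
\end{proof}

\small
\begin{thebibliography}{99}
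\bibitem{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021).
\bibitem{BFHK12} S.~Ben-Shimon, A.~Ferber, D.~Hefetz and M.~Krivelevich. Hitting time results for Maker-Breaker games. \emph{Random Structures Algorithms} 41 (2012).
\bibitem{C26} G.~Carenini. Preprints on the scaling window of random $k$-SAT, 2026. See the account in \emph{Inside the critical window of random 2-SAT}, arXiv:2612.39208.
\bibitem{F99} E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J.~Bourgain. \emph{J. Amer. Math. Soc.} 12 (1999).
\bibitem{F05} E.~Friedgut. Hunting for sharp thresholds. \emph{Random Structures Algorithms} 26 (2005).
\bibitem{H12} H.~Hatami. A structure theorem for Boolean functions with small total influences. \emph{Ann. of Math.} 176 (2012).
\bibitem{HKSS09} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o. A sharp threshold for the Hamilton cycle Maker-Breaker game. \emph{Random Structures Algorithms} 34 (2009).
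\bibitem{HKSS14} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o. \emph{Positional Games}. Birkh\"auser, 2014.
\bibitem{KMN19} G.~Kronenberg, A.~Mond and A.~Naor. $H$-games played on vertex sets of random graphs. arXiv:1901.00351.
\bibitem{L20} M.~Larcher. Maker-Breaker games on random hypergraphs. arXiv:2011.13217.
\bibitem{MS14} T.~M\"uller and M.~Stojakovi\'c. A threshold for the Maker-Breaker clique game. \emph{Random Structures Algorithms} 45 (2014).
\bibitem{NSS16} R.~Nenadov, A.~Steger and M.~Stojakovi\'c. On the threshold for the Maker-Breaker $H$-game. \emph{Random Structures Algorithms} 49 (2016).
\bibitem{O26} OpenAI. Variance of the random $k$-SAT hitting time; Linear variance of the random 3-SAT hitting time. Preprints, github.com/openai/math, 2026.
\bibitem{SS05} M.~Stojakovi\'c and T.~Szab\'o. Positional games on random graphs. \emph{Random Structures Algorithms} 26 (2005).
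\bibitem{X21} C.~Xu. Sharp threshold for the Ising perceptron model. \emph{Ann. Probab.} 49 (2021). Numbering as in arXiv:1905.05978.
\end{thebibliography}
\end{document}
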